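\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bfseries Nonintegrability theorem on every open set of actions for perturbed Hamiltonian systems with two or more independent resonances\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a nondegenerate analytic Hamiltonian $H_0(J)$ perturbed by two harmonics $A_1(J)\cos(k\cdot w)$ and $A_2(J)\cos(l\cdot w)$. If $A_1A_2\,k\cdot H_0''l$ is nonzero at a critical point of $H_0$, we prove that the perturbation series has poles on a dense set of resonances. Consequently there is no second integral, even a smooth or a formal one, on any open set of actions. Without a critical point, the same holds for almost every constant shift of the frequencies. The theorem extends to trigonometric polynomial perturbations in any number of degrees of freedom, under an explicit condition on the Newton polytope. The proof isolates one term of a high-order resonant coefficient by means of a small divisor equal to a prime number. We also indicate the cases that remain undecided.
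\end{abstract}

\section{Introduction}

The compact regular level sets of an integrable Hamiltonian system are unions of invariant tori, and near such a torus the Liouville--Arnold theorem provides action--angle variables [1]. In these variables we study the Hamiltonian
\begin{equation}\label{H}
H=H_0(J)+\varepsilon H_1(J,w),\qquad H_1=\sum_\nu h_\nu(J)e^{\ii\nu\cdot w},\qquad J\in D,\quad w\in\T^d .
\end{equation}
Here $d\ge2$, the set $D\subset\R^d$ is open and connected, $H_0$ and $H_1$ are real analytic, and the sum over $\nu\in\Z^d$ is \emph{finite}. Throughout the paper $H_0$ is nondegenerate:
\[
\det H_0''(J)\neq0,\qquad J\in D .
\]
The frequency map $\omega=\nabla H_0$ is then a local diffeomorphism. Each $\beta\in\Z^d\setminus\{0\}$ defines a smooth hypersurface of resonant tori,
\[
\Gamma_\beta=\{J\in D:\ \beta\cdot\omega(J)=0\}.
\]
Both the resonant and the nonresonant tori are dense.

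The basic example has two degrees of freedom and two independent vectors $k,l\in\Z^2$:
\begin{equation}\label{two}
H=H_0(J)+\varepsilon\,[A_1(J)\cos(k\cdot w)+A_2(J)\cos(l\cdot w)].
\end{equation}
At first order in $\varepsilon$ only $\Gamma_k$ and $\Gamma_l$ are affected. The harmonic $Mk+M'l$ first appears at order $|M|+|M'|$. Its coefficient is a long sum of terms, in general of both signs, and the difficulty is to show that these terms do not cancel. We do this for a dense set of resonances.

Sections 2 and 3 recall the classical method and the known criteria. Section 4 contains the proof and ends with the statements, Theorems~\ref{T1} and~\ref{T2}. Two arithmetic lemmas are proved in the appendices.

\section{Poincar\'e's theorem on nonintegrability and secular resonances}

A \emph{formal integral} on an open set $U\subset D$ is a formal series
\[
\Phi=\sum_{r\ge0}\varepsilon^r\Phi_r(J,w),\qquad \Phi_r\in C^\infty(U\times\T^d),
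\]
whose Poisson bracket $[\Phi,H]$ vanishes. An integral that is analytic, or just smooth, in $(J,w,\varepsilon)$ gives one by Taylor expansion.

We call $H$ \emph{nowhere integrable} if every formal integral, on every open $U\subset D$, has the form $\sum_r\varepsilon^rF_r(H)$ near each $J\in U$ with $\omega(J)\ne0$. Thus not even one additional integral exists.

Poincar\'e's theorem [2] excludes additional integrals when sufficiently many Fourier coefficients of $H_1$ are nonzero on their resonances. For a finite sum one must pass to higher orders [3]. We solve the Hamilton--Jacobi equation $H(J+\partial_wS,w)=K(J,\varepsilon)$ formally, with
\[
\partial_wS=\sum_{r\ge1}\varepsilon^r\sigma_r,\qquad
\sigma_r=\sum_{\nu\ne0}\nu\,S_{r,\nu}(J)\,e^{\ii\nu\cdot w}.
\]
Let $H_0^{(j)}$ and $H_1^{(j)}$ be the $j$-th derivatives in $J$, and let $\{\cdot\}_\nu$ denote a Fourier coefficient. For $\nu\neq0$ we obtain
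\begin{equation}\label{HJ}
\begin{aligned}
(\nu\cdot\omega)S_{r,\nu}=-\Big\{&\sum_{j\ge2}\frac1{j!}\sum_{r_1+\dots+r_j=r}H_0^{(j)}(\sigma_{r_1},\dots,\sigma_{r_j})\\
&+\sum_{j\ge0}\frac1{j!}\sum_{r_1+\dots+r_j=r-1}H_1^{(j)}(\sigma_{r_1},\dots,\sigma_{r_j})\Big\}_\nu .
\end{aligned}
\end{equation}
Each order has finitely many harmonics, with meromorphic coefficients. We call $\beta$ \emph{secular} if some $S_{r,\nu}$ is singular, that is, has no analytic extension, at every point of $\Gamma_\beta$.

For a set of nonzero vectors $\beta$, let $\mathcal B$ be the closure of the union of the lines $\R\beta$. We call the set \emph{full} if $\mathcal B\cap y^\perp$ spans $y^\perp$ for a dense set of $y\in\R^d$. For $d=2$ this says that the directions of the vectors are dense. The next lemma is the higher-order form of Poincar\'e's argument.

\begin{lemma}\label{Poi}
If the secular vectors form a full set, then their resonances $\Gamma_\beta$ are dense in $D$ and $H$ is nowhere integrable.
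\end{lemma}

\begin{proof}
Let $\Phi$ be a formal integral on $U$. For nonresonant $J$ put $\Psi=\Phi(J+\partial_wS,w)$. The relation $[\Phi,H]=0$ and the $w$-derivative of the Hamilton--Jacobi equation give
\[
\partial_JH(J+\partial_wS,w)\cdot\partial_w\Psi=0 .
\]
This operator is $\omega\cdot\partial_w+O(\varepsilon)$. By induction on the order, $\Psi$ does not depend on $w$. In particular $\Phi_0=\Phi_0(J)$, and by continuity this holds on all of $U$.

Let $\beta$ be secular, and let $J_0\in\Gamma_\beta\cap U$ satisfy no resonance independent of $\beta$. Such points are dense in $\Gamma_\beta\cap U$. Let $r$ be the least order at which some $S_{r,\nu}$ is singular at $J_0$. By \eqref{HJ}, $S_{r,\nu}=R/(\nu\cdot\omega)$ with $R$ analytic near $J_0$. Hence $\nu\parallel\beta$, and $J_0$ is a limit of points of $\Gamma_\beta$ where $R\ne0$.

The $\nu$-th Fourier coefficient of $\Psi$ at order $r$ vanishes. This means that $(\nu\cdot\nabla\Phi_0)S_{r,\nu}=G$ at nonresonant points, where $G$ is continuous near $J_0$. So $(\nu\cdot\nabla\Phi_0)R=(\nu\cdot\omega)G$ near $J_0$. By continuity,
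\begin{equation}\label{orth}
\beta\cdot\nabla\Phi_0=0\quad\text{on }\Gamma_\beta\cap U .
\end{equation}

Now let $y=\omega(J)$ belong to the dense set in the definition of fullness, and let $b\in\mathcal B\cap y^\perp$ be a unit vector. Choose secular $\beta_j$ with $\pm\beta_j/|\beta_j|\to b$. The orthogonal projections of $y$ on $\beta_j^\perp$ tend to $y$, so there are points $J_j\in\Gamma_{\beta_j}$ tending to $J$. This proves density. For $J\in U$ it also gives $b\cdot\nabla\Phi_0(J)=0$, by \eqref{orth}. Therefore $\nabla\Phi_0\parallel\nabla H_0$ on a dense subset of $U$, and hence on $U$.

Near a point with $\omega\ne0$, take a coordinate box with $H_0$ as one coordinate. There $\Phi_0=F_0(H_0)$. The series $(\Phi-F_0(H))/\varepsilon$ is a formal integral on the same box, and we repeat the argument.
\end{proof}

\section{Earlier nonintegrability criteria and the question of density}

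The criterion of Meletlidou and Ichtiaroglou [4] expresses Poincar\'e's condition through the averages of $H_1$ over the unperturbed periodic orbits. It is a first-order criterion, and so are the Melnikov-type criteria of [5, 6].

Zafeiriadis, Meletlidou, Efthymiopoulos and Volos [7] proposed to prove the nonintegrability of \eqref{two} through a dense set of resonances. Their theorem assumes that a certain average, which contains the unknown integral, does not vanish on such a set. They also propose explicit conditions on the derivatives of $A_1$ and $A_2$. The example at the end of Section 4 shows that these conditions alone are not sufficient.

The closest earlier result is due to Kozlov and Treshchev [8]; see also [3]. They take $H_0$ to be a positive definite quadratic form and $H_1=V(w)$ a trigonometric polynomial. They prove that a complete set of formal integrals, with coefficients analytic on $\R^d\times\T^d$, exists only if the spectrum of $V$ lies on mutually orthogonal lines. Their secular vectors are $m\alpha+\rho$, $m\to\infty$, where $\alpha$ is a vertex of the convex hull of the spectrum and $\rho$ is an adjoining point. These resonances accumulate on the single hyperplane $\Gamma_\alpha$. This suffices for the identity theorem, but it does not exclude integrals on a domain away from such hyperplanes, or integrals that are only smooth.

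Combot [9] obtained the same classification for rational integrals, by restricting $V$ to faces of the convex hull. Rigidity under the preservation of many periodic tori is proved in [10] for twist maps and in [11] for deformations of Liouville metrics.

From [8] we take the notion of an adjoining point, inequality \eqref{KT} and the product that appears in Lemma~\ref{coef}. We restrict to edges as in [9]. Isolating one term of a sum by a prime in its denominator is an old device, familiar from the proof that harmonic sums are not integers. The new step is the Proposition of Section 4.3, which combines two Kozlov--Treshchev families to reach a dense set of directions. We know of no earlier proof of density in this generality, even for \eqref{two} with quadratic $H_0$ and constant amplitudes.

\section{A new theorem on nonintegrability for finitely many harmonics}

\subsection{Freezing the coefficients}

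Fix a point $J_*\in D$ and put
\[
\ip{\nu_1}{\nu_2}=\nu_1\cdot H_0''(J_*)\nu_2,\qquad v_\nu=h_\nu(J_*),\qquad
\Sigma=\{\nu\neq0:\ v_\nu\ne0\}.
\]
The frequency enters \eqref{HJ} only through the divisors. Replacing it there by an independent variable $y$, we obtain functions
\[
S_{r,\nu}(J,y)=T(J,y)/\Pi(y).
\]
Here $\Pi$ is a product of integer linear forms, and $T$ is a polynomial in $y$ with coefficients analytic on $D$.

The homogeneous parts of $S_{r,\nu}$ in $y$ have degree at least $1-2r$. Indeed, by induction, a term of \eqref{HJ} containing $H_0^{(j)}$ contributes degrees at least $j-1-2r$. A term containing $H_1^{(j)}$ contributes degrees at least $j+1-2r$. The value $1-2r$ is reached only by $H_0^{(2)}$ and, when $r=1$, by $H_1$ itself. So the part $s_{r,\nu}(y)$ of degree $1-2r$, taken at $J=J_*$, satisfies
\begin{equation}\label{rec}
(\nu\cdot y)\,s_{r,\nu}=-\delta_{r1}v_\nu-\frac12\sum_{\substack{r_1+r_2=r\\ \nu_1+\nu_2=\nu}}\ip{\nu_1}{\nu_2}\,s_{r_1,\nu_1}s_{r_2,\nu_2},\qquad \nu\ne0,
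\end{equation}
with $s_{r,0}=0$. We call $\beta$ \emph{polar} if one of the rational functions $s_{r,\nu}$ has a pole along $\beta^\perp$.

We say that $D$ is \emph{centred at $J_*$} if $\omega(J_*)=0$ and $\omega$ maps $D$ diffeomorphically onto a set that is star-shaped about $0$. Every nondegenerate critical point of $H_0$ has such a neighbourhood. If $H_0$ is defined on $\R^d$, with $H_0''>0$ and superlinear growth, then all of $\R^d$ is centred at the minimum.

\begin{lemma}\label{freeze}
Let $\beta$ be polar.
\begin{enumerate}[label=(\alph*)]
\item If $D$ is centred at $J_*$, then $\beta$ is secular for $H$.
\item For arbitrary $D$ and $J_*$, the vector $\beta$ is secular for $H+\lambda\cdot J$ for almost every $\lambda\in\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_{r,\nu}$ have a pole along $\beta^\perp$. Cancel the common powers of $\beta\cdot y$ in $T/\Pi$, and let $(\beta\cdot y)^e$ be the exact power left in $\Pi$. Then $e\ge1$, and $T$ is not identically zero on $D\times\beta^\perp$.

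(a) Use $y=\omega(J)$ as a coordinate. The Taylor series of $T(J(y),y)$ at $0$ starts with the homogeneous polynomial $\Pi s_{r,\nu}$, which is not divisible by $(\beta\cdot y)^e$. Suppose that $S_{r,\nu}$ is analytic at some point of $\Gamma_\beta$. Then $T(J(y),y)$ and its derivatives of order less than $e$ vanish on an open part of $\omega(D)\cap\beta^\perp$. This set is connected and contains $0$, so they vanish on all of it. Every homogeneous Taylor term is then divisible by $(\beta\cdot y)^e$, a contradiction.

(b) The coefficients for $H+\lambda\cdot J$ are $S_{r,\nu}(J,\omega(J)+\lambda)$. The zeros of $T$ form a null set in the connected analytic manifold $D\times\beta^\perp$. The map $(J,y)\mapsto y-\omega(J)$ is a submersion of this manifold into $\R^d$. Its fibre over $\lambda$ is the resonance $\Gamma_\beta$ of $H+\lambda\cdot J$. By Fubini's theorem, for almost every $\lambda$ we have $T\ne0$ on a dense part of the fibre. The coefficient is singular at these points, and its singular set is closed.
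\end{proof}

\subsection{The coefficients near a vertex}

In Sections 4.2 and 4.3 we study \eqref{rec} for any finite set $\Sigma\subset\Z^d\setminus\{0\}$ that spans a plane, any nonzero complex numbers $v_\nu$, $\nu\in\Sigma$, and any real symmetric bilinear form. We do not assume $\Sigma=-\Sigma$.

Let $r\Sigma$ be the set of sums of exactly $r$ elements of $\Sigma$, with repetitions allowed. We put $0\Sigma=\{0\}$, and $r\Sigma=\emptyset$ for $r<0$. By induction, $s_{r,\nu}=0$ unless $\nu\in r\Sigma$.

Let $\alpha,\rho\in\Sigma$. We say that $\rho$ \emph{adjoins} $\alpha$ if there is a linear function $f$, with $f(\alpha)>0$, whose maximum on $\Sigma$ is attained only at $\alpha$ and whose maximum on $\Sigma\setminus\R\alpha$ is attained only at $\rho$. It adjoins $\alpha$ \emph{regularly} if in addition
\begin{equation}\label{KT}
2\ip\alpha\rho+j\ip\alpha\alpha\neq0,\qquad j=0,1,2,\dots
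\end{equation}
Any sum equal to $m\alpha+\rho$ has a term outside $\R\alpha$. Applying $f$, we obtain the following fact.

\begin{itemize}
\item[(U)] The vector $m\alpha+\rho$ is not a sum of fewer than $m+1$ elements of $\Sigma$. Its only representation by $m+1$ elements consists of $m$ copies of $\alpha$ and one of $\rho$.
\end{itemize}
Likewise, the only representation of $m\alpha$ by $m$ elements consists of copies of $\alpha$.

\begin{lemma}\label{coef}
Let $\rho$ adjoin $\alpha$, and put $a=\ip\alpha\alpha$, $b=\ip\alpha\rho$, $\eta=\alpha\cdot y$, $\mu=\rho\cdot y$. Then
\[
s_{m+1,\,m\alpha+\rho}=v_\rho\sum_{j=0}^m c_{m,j}\,
\frac{\prod_{i=0}^{j-1}(b+ia/2)}{\prod_{i=0}^{j}(\mu+i\eta)},
\]
where $c_{m,j}\in\Z[\frac12,a,v_\alpha,\eta^{-1}]$ and $c_{m,m}=-(v_\alpha/\eta)^m$.
\end{lemma}

\begin{proof}
Put $u=\sum_{j\ge1}j\,s_{j,j\alpha}z^j$, $g=\sum_{j\ge0}s_{j+1,j\alpha+\rho}z^j$ and $\vartheta=z\,d/dz$. By the uniqueness statements above, \eqref{rec} becomes
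\[
\eta u+\tfrac a2u^2+v_\alpha z=0,\qquad
(\eta+au)\,\vartheta g+(\mu+bu)\,g=-v_\rho .
\]
The first equation gives $u=-v_\alpha z/\eta+O(z^2)$, with coefficients in the stated ring. It also gives $(\eta+au)\vartheta u=u(\eta+\frac a2u)$. With $u$ as the variable, the second equation reads
\[
u\left(\eta+\tfrac a2u\right)\frac{dg}{du}+(\mu+bu)g=-v_\rho .
\]
Hence $g=\sum G_ju^j$, where $\mu G_0=-v_\rho$ and $(\mu+j\eta)G_j=-(b+(j-1)a/2)G_{j-1}$. The formula follows, with $c_{m,j}$ equal to $(-1)^{j+1}$ times the coefficient of $z^m$ in $u^j$.
\end{proof}

\subsection{A prime small divisor}

Let $L$ be the lattice generated by $\Sigma$. For independent $\alpha,\alpha'\in\Sigma$ we write $\nu=X(\nu)\alpha+Y(\nu)\alpha'$. Determinants are computed in a basis of $L$ for which $\det(\alpha,\alpha')>0$.

\begin{proposition}
Suppose that $X+Y\le1$ on $\Sigma$, that $\rho$ adjoins $\alpha$ regularly, and that $\rho'$ adjoins $\alpha'$ regularly. Then there is an integer $Q\geq1$ with the following property. A primitive vector $\beta\in L$ with $\ip\beta\beta\ne0$ is polar whenever the integers
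\[
P=\det(\alpha,\beta),\qquad P'=\det(\beta,\alpha')
\]
are greater than $Q$ and prime to $Q$.

If $\alpha$ and $\alpha'$ are primitive in $L$, the polar directions are therefore dense in the cone spanned by $\alpha$ and $\alpha'$.
\end{proposition}

\begin{proof}
The last assertion follows from the first and Lemma~\ref{dense} of Appendix A. Indeed, the form is nonzero by \eqref{KT}, so the condition $\ip\beta\beta\ne0$ removes at most two lines. We prove the first assertion in six steps.

\medskip\noindent\emph{Step 1. The constants.}
Call $1-X(\nu)-Y(\nu)\ge0$ the deficit of $\nu\in\Sigma$. Since $\alpha$ and $\alpha'$ are vertices of the convex hull of $\Sigma$, the elements of deficit zero lie on the segment $[\alpha,\alpha']$. They have $X,Y\ge0$.

In any representation of $m\alpha+\rho+m'\alpha'+\rho'$ by $m+m'+2$ elements, the total deficit equals that of $\rho$ plus that of $\rho'$. So at most $K_0$ terms have positive deficit, where $K_0$ does not depend on $m,m'$. Let $C_0\ge1$ bound $|X|$ and $|Y|$ on $\Sigma$, and put $C=(K_0+2)C_0$.

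Put $\xi=2\ip\alpha\rho/\ip\alpha\alpha$, or $\xi=0$ if $\ip\alpha\alpha=0$, and define $\xi'$ in the same way. Let $\mathcal F\subset\mathbb C$ be the field generated by the $v_\nu$ and the values of the form on $L$. Let $Q_0$ be the integer of Lemma~\ref{prime} in Appendix B.

Choose $Q$ divisible by $Q_0$, $\det(\alpha,\alpha')$, $\det(\alpha,\rho)$ and $\det(\alpha',\rho')$. Take it larger than $C\det(\alpha,\alpha')$, and larger than twice the denominator of each of $\xi,\xi'$ that is rational. A vector $\beta$ as in the statement then has
\begin{equation}\label{big}
X(\beta)>C,\qquad Y(\beta)>C .
\end{equation}

\medskip\noindent\emph{Step 2. The prime.}
Put $\chi(\nu)=\det(\nu,\beta)=PX(\nu)-P'Y(\nu)$. Complete $\beta$ to a basis $\beta,\beta^*$ of $L$ with $\chi(\beta^*)=1$, so that
\[
\nu=\kappa(\nu)\beta+\chi(\nu)\beta^*,\qquad \kappa(\nu),\chi(\nu)\in\Z .
\]
A prime that divides both $\chi(\nu_1)$ and $\chi(\nu_2)$ divides $\det(\nu_1,\nu_2)$. Hence $P$ is prime to $P'$ and to $\chi(\rho)$, and $P'$ is prime to $\chi(\rho')$. The congruences
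\[
p\equiv\chi(\rho)\pmod P,\qquad p\equiv-\chi(\rho')\pmod{P'}
\]
therefore define a residue class prime to $PP'$.

By Lemma~\ref{prime} there are arbitrarily large primes $p$ in this class, each with a valuation ring $\cO\subset\mathcal F$ whose maximal ideal contains $p$, such that the following numbers are units of $\cO$:
\begin{itemize}
\item $\ip\beta\beta$, and $v_\nu$ for $\nu\in\Sigma$;
\item the nonzero values $\ip{\nu_1}{\nu_2}$ with $\nu_1,\nu_2\in\Sigma$;
\item $\xi+j$ for all $j\in\Z$, if $\xi$ is irrational, and likewise for $\xi'$.
\end{itemize}
Integers prime to $p$ are also units, and the form takes values in $\cO$ on $L$. From now on $p$ is large in terms of $\beta$ and the data. Define
\[
m=\frac{p-\chi(\rho)}P,\qquad m'=\frac{p+\chi(\rho')}{P'},\qquad
\gamma=m\alpha+\rho,\qquad \gamma'=m'\alpha'+\rho',
\]
and put $N=m+m'+2$. Then $2\le m,m'<p$ and
\[
\chi(\gamma)=p,\qquad \chi(\gamma')=-p .
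\]
In particular $\gamma+\gamma'$ is a nonzero multiple of $\beta$.

\medskip\noindent\emph{Step 3. Three units.}
The $s_{r,\nu}$ depend only on the restriction of $y$ to $L$. We evaluate them on the line
\[
\nu\cdot y=\chi(\nu)+t\,\kappa(\nu),\qquad \nu\in L,
\]
where they become rational functions of $t$ over $\mathcal F$. Suppose that $\beta$ is not polar. Their poles in the $y$-plane lie on lines through the origin, so \emph{all of them are regular at $t=0$}. We regard them as power series in $t$. Put
\[
\Lambda=\cO[[t]],\qquad \ell=p+t\kappa(\gamma),\qquad \ell'=-p+t\kappa(\gamma').
\]

In the notation of Lemma~\ref{coef}, the numbers $2b+ia$ with $0\le i<m$ are units. This is clear from Step 2 and \eqref{KT} if $a=0$ or $\xi$ is irrational. Otherwise let $\xi=n_1/n_2$ in lowest terms with $n_2>0$. By \eqref{KT} and $P>2n_2$,
\[
0<|n_1+in_2|\le|n_1|+mn_2<p ,
\]
so $2b+ia=a(n_1+in_2)/n_2$ is a unit.

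At $t=0$ we have $\eta=P$ and $\mu+i\eta=p-(m-i)P$, and these are units for $0\le i<m$. The remaining divisor is $\mu+m\eta=\ell$, and it occurs only in the term $j=m$ of Lemma~\ref{coef}. The same reasoning applies to $\gamma'$. Therefore
\begin{equation}\label{units}
\ell\,s_{m+1,\gamma}\ \text{ and }\ \ell'\,s_{m'+1,\gamma'}\ \text{ lie in $\Lambda$, and their values at $t=0$ are units.}
\end{equation}

The number $\ip\gamma{\gamma'}$ is also a unit, because
\[
\ip\gamma{\gamma'}\equiv\kappa(\gamma)\kappa(\gamma')\ip\beta\beta\pmod{p\cO}.
\]
Indeed, if $p$ divided $\kappa(\gamma)$, then $\gamma\in pL$, and $p$ would divide $\det(\alpha,\gamma)=\det(\alpha,\rho)\neq0$. This is false for large $p$, and the same holds for $\gamma'$.

\medskip\noindent\emph{Step 4. The divisors that occur.}
Call a pair $(r,\nu)$, $r\ge1$, \emph{admissible} if
\[
\nu\in r\Sigma,\qquad \gamma+\gamma'-\nu\in(N-r)\Sigma .
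\]
A \emph{splitting} of it is a decomposition $(r,\nu)=(r_1,\nu_1)+(r_2,\nu_2)$ with $r_i\ge1$ and $\nu_i\in r_i\Sigma$. Both parts are again admissible, and only splittings contribute to the sum in \eqref{rec}.

By Step 1, the coordinates $X,Y$ of an admissible $\nu$, and those of $\gamma+\gamma'-\nu$, are at least $-K_0C_0$. Hence
\begin{equation}\label{box}
X(\gamma')-C\le X(\nu)\le X(\gamma)+C,\qquad
Y(\gamma)-C\le Y(\nu)\le Y(\gamma')+C .
\end{equation}
It follows that $|\chi(\nu)|\le p+C(P+P')<2p$.

If $\chi(\nu)=p$, then $\nu=\gamma+j\beta$ with $j\in\Z$. By \eqref{box}, $jX(\beta)\le C$ and $jY(\beta)\ge-C$, so $j=0$ by \eqref{big}. Then (U) gives $r\ge m+1$ and $N-r\ge m'+1$, so $r=m+1$. The case $\chi(\nu)=-p$ is symmetric.

If $\chi(\nu)=0$, then $\nu=j\beta$ with $|j|\le(m+2C)/C<p$. So every admissible pair with $\nu\ne0$ falls in one of three cases:
\begin{enumerate}[label=(\roman*)]
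\item $p\nmid\chi(\nu)$, and the divisor $\nu\cdot y$ is invertible in $\Lambda$;
\item $(r,\nu)=(m+1,\gamma)$ or $(r,\nu)=(m'+1,\gamma')$;
\item $\nu=j\beta$ with $0<|j|<p$, and the divisor is $jt$.
\end{enumerate}

\medskip\noindent\emph{Step 5. The divisors $\ell$ and $\ell'$ do not multiply before order $N$.}
An admissible pair has \emph{type $\gamma$} if $\nu-\gamma\in(r-m-1)\Sigma$. It has \emph{type $\gamma'$} if $\nu-\gamma'\in(r-m'-1)\Sigma$. A type of either part of a splitting is also a type of the whole. We need two facts.

\smallskip
(A) \emph{If both parts of a splitting have a type, they are $(m+1,\gamma)$ and $(m'+1,\gamma')$. In particular $r=N$.}

By symmetry, let $(r_1,\nu_1)$ have type $\gamma$. The identity
\[
\gamma'=(\nu_1-\gamma)+\nu_2+(\gamma+\gamma'-\nu)
\]
extends any representation of $\nu_2$ by $r_2$ elements to one of $\gamma'$ by $m'+1$ elements. By (U), the latter contains $\alpha$ at most once. Since $m\geq2$, the pair $(r_2,\nu_2)$ cannot have type $\gamma$, so it has type $\gamma'$. Then $r_1\ge m+1$, $r_2\ge m'+1$ and $r\le N$. Equality holds throughout, and so $\nu_1=\gamma$ and $\nu_2=\gamma'$.

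\smallskip
(B) \emph{If $r<N$ and $(r,\nu)$ has both types, then $\chi(\nu)\ne0$.}

Take a representation of $\gamma+\gamma'-\nu$ by $N-r\geq1$ elements. As in (A), it is a part of the representation (U) of $\gamma'$, and also a part of that of $\gamma$. So it consists of a single element of $\Sigma$, or of $\alpha$ and $\alpha'$. Its sum is nonzero and has $|X|\le C_0$, so by \eqref{big} it is not a multiple of $\beta$. Since $\chi(\gamma+\gamma')=0$, this proves (B).

\smallskip
Let $\Lambda_{r,\nu}$ be the $\Lambda$-module generated by $1$, by $1/\ell$ if $(r,\nu)$ has type $\gamma$, and by $1/\ell'$ if it has type $\gamma'$. We claim that
\begin{equation}\label{claim}
s_{r,\nu}\in\Lambda_{r,\nu}\quad\text{for every admissible pair with } r<N .
\end{equation}
We argue by induction on $r$, and we may assume $\nu\ne0$. By (A), each product in \eqref{rec} has a factor without a type, and this factor lies in $\Lambda$. So the right side of \eqref{rec} lies in $\Lambda_{r,\nu}$.

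In case (i) the claim follows at once. In case (ii) it follows from \eqref{units}. In case (iii), fact (B) gives $\Lambda_{r,\nu}=\ell_0^{-1}\Lambda$, where $\ell_0$ is $1$, $\ell$ or $\ell'$. Thus $jt\,\ell_0s_{r,\nu}\in\Lambda$. Now $j$ is a unit, and $\ell_0s_{r,\nu}$ has no pole at $t=0$ because $\beta$ is not polar. So $\ell_0s_{r,\nu}\in\Lambda$, and \eqref{claim} is proved.

\medskip\noindent\emph{Step 6. The contradiction.}
Write \eqref{rec} for the pair $(N,\gamma+\gamma')$ and put $t=0$. The left side vanishes, because the divisor vanishes and $s_{N,\gamma+\gamma'}$ is regular.

On the right side, the two splittings described in (A) together contribute
\[
-\ip\gamma{\gamma'}\,s_{m+1,\gamma}(0)\,s_{m'+1,\gamma'}(0).
\]
By Step 3, this is a unit divided by $p^2$. By (A) and \eqref{claim}, every other term lies in $p^{-1}\cO$. Multiplying by $p^2$, we find a unit in $p\cO$, which is impossible. Hence $\beta$ is polar.
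\end{proof}

\subsection{The edges of the Newton polytope}

We return to the real perturbation frozen at $J_*$, for which $\Sigma=-\Sigma$. Assume that $\Sigma$ spans $\R^d$. Its convex hull $\mathcal N$, the Newton polytope, then contains $0$ in its interior. As before, $L$ is the lattice generated by $\Sigma$.

Let $E=[\alpha,\alpha']$ be an edge of $\mathcal N$, and let $\rho$ be the point of $\Sigma\cap E$ next to $\alpha$, possibly $\alpha'$. We call $E$ \emph{regular} if \eqref{KT} holds for $\alpha$ and $\rho$, and the same condition holds at the end $\alpha'$. We consider three conditions.

\begin{enumerate}[label=(\Roman*)]
\item $d=2$, $\Sigma=\{\pm k,\pm l\}$ and $\ip kl\ne0$.
\item $d\ge2$ and every edge of $\mathcal N$ is regular.
\item $d=2$, the form is definite, $\Sigma$ is not contained in two lines through $0$ that are orthogonal for the form, and the ends of every nonregular edge are primitive in $L$.
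\end{enumerate}

If the form is definite, every edge that subtends an acute angle at $0$ is regular. For a given $\Sigma$, condition (II) holds for all Hessians outside a countable union of hyperplanes.

\begin{lemma}\label{edges}
Under any one of (I), (II), (III), the polar vectors form a full set.
\end{lemma}

\begin{proof}
(I) Let $\alpha=\pm k$ and $\alpha'=\pm l$, with any signs. These vectors form a basis of $L$. The functions $X\pm\frac12Y$ show that both $\alpha'$ and $-\alpha'$ adjoin $\alpha$. Choose $\rho=\pm\alpha'$ so that $\ip\alpha\rho\ip\alpha\alpha\ge0$. Since $\ip\alpha\rho\neq0$, condition \eqref{KT} holds. Choose $\rho'=\pm\alpha$ in the same way. The Proposition applies in each of the four quadrants.

(II) Let $E=[\alpha,\alpha']$ be a regular edge. Take a linear function $f_E$ equal to $1$ on $E$ and smaller than $1$ on the rest of $\mathcal N$. If $f_E(\nu)=r$, every representation of $\nu$ by $r$ elements uses only $\Sigma\cap E$. So the functions $s_{r,\nu}$ built from the set $\Sigma\cap E$ alone are among those built from $\Sigma$, and their poles are poles of the latter.

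Apply the Proposition to $\Sigma\cap E$. In this set the points next to the ends adjoin them, as the functions $X$ and $Y$ show. The ends are primitive in the lattice generated by $\Sigma\cap E$, because $f_E$ is integer valued on that lattice and equals $1$ at the ends. So the polar directions are dense in the cone over $E$.

If $y$ is orthogonal to no vertex of $\mathcal N$, the vertices of the polytope $\mathcal N\cap y^\perp$ lie on edges of $\mathcal N$, and they span $y^\perp$. This gives fullness.

(III) Regular edges were just treated. For the other edges we apply the Proposition to all of $\Sigma$. Condition \eqref{KT} is unchanged if the form changes sign, so we may assume that the form is positive. It then suffices to find, for each vertex $\alpha$, an adjoining point $\rho$ with $\ip\alpha\rho>0$.

Put $f_1=\ip\alpha\cdot$. Let $f_0$ be a linear function that is injective on $\Sigma$ and maximal on it at $\alpha$, and let $\tau>0$ be small.

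Suppose first that $f_1$ is maximal on $\Sigma$ at $\alpha$. Then $f=f_1+\tau f_0$ selects an adjoining point $\rho$ that maximizes $f_1$ on $\Sigma\setminus\R\alpha$. This maximum is positive, because $\Sigma$ is symmetric and is not contained in $\R\alpha\cup\ker f_1$.

Otherwise $f_1$ increases along an edge $E$ that starts at $\alpha$. The function $f=f_E+\tau f_0$ shows that the next point $\rho$ of $\Sigma\cap E$ adjoins $\alpha$, and $f_1(\rho)>f_1(\alpha)>0$.
\end{proof}

\subsection{The theorems}

Lemma~\ref{edges} supplies a full set of polar vectors. Lemma~\ref{freeze} makes them secular; in part (b) we discard one null set of $\lambda$ for each of countably many vectors. Lemma~\ref{Poi} then excludes additional integrals. In case (I), the determinants of the Proposition for $\beta=Mk+M'l$ are $|M'|$ and $|M|$. We have thus proved the following two theorems.

\begin{theorem}[two resonances]\label{T1}
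Let $H$ be given by \eqref{two}, where $k,l\in\Z^2$ are independent, $H_0,A_1,A_2$ are real analytic on a connected open set $D$, and $H_0''$ is invertible, of any signature. Put
\[
\Delta(J)=A_1(J)\,A_2(J)\;k\cdot H_0''(J)\,l .
\]
\begin{enumerate}[label=(\alph*)]
\item Let $D$ be centred at a critical point $J_*$ of $H_0$ with $\Delta(J_*)\ne0$. Then there is an integer $Q$ such that, apart from at most two directions, $Mk+M'l$ is secular whenever $|M|,|M'|>Q$ and $M,M',Q$ are pairwise coprime. These resonances are dense in $D$, and $H$ is nowhere integrable.
\item Let $D$ be arbitrary and $\Delta\not\equiv0$. Then the conclusions of (a) hold for $H+\lambda\cdot J$, for almost every $\lambda\in\R^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[finitely many resonances]\label{T2}
Let $H$ be given by \eqref{H}. Suppose that at one point $J_*\in D$ the spectrum $\Sigma$ spans $\R^d$ and (II) or (III) holds.
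\begin{enumerate}[label=(\alph*)]
\item If $D$ is centred at $J_*$, then the secular resonances are dense in $D$ and $H$ is nowhere integrable.
\item For arbitrary $D$, the same holds for $H+\lambda\cdot J$, for almost every $\lambda\in\R^d$.
\end{enumerate}
\end{theorem}

For the converse statements, write $J=I_1k+I_2l$. The actions $I_1,I_2$ are conjugate to $\theta_1=k\cdot w$ and $\theta_2=l\cdot w$.

\begin{corollary}
In \eqref{two}, let $H_0$ be a nondegenerate quadratic form and let $A_1,A_2$ be nonzero constants. If $k\cdot H_0''l\ne0$, then $H$ is nowhere integrable in $\R^2$. If $k\cdot H_0''l=0$, then $H$ is integrable.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{T1}(a) with $J_*=0$. In the second case $H$ separates, and $\frac12\ip kk I_1^2+\varepsilon A_1\cos\theta_1$ is an integral independent of $H$.
\end{proof}

\noindent\textbf{Remark.} The theorems do not decide the following cases.

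\smallskip\noindent
1) The function $\Delta$ vanishes at the critical point. The system may then be integrable. Near $I=0$, the Hamiltonian
\[
H=(2+I_2)\left(\tfrac12I_1^2+\varepsilon\cos\theta_1\right)+\tfrac12I_2^2+\varepsilon e^{I_2}\cos\theta_2
\]
has the form \eqref{two}, with $H_0$ nondegenerate and $\Delta=(2+I_2)e^{I_2}I_1$. It has the integral $\frac12I_1^2+\varepsilon\cos\theta_1$. So the hypothesis $\Delta(J_*)\ne0$ cannot be weakened to $\Delta\not\equiv0$ in Theorem~\ref{T1}(a). Both amplitudes have nonzero derivative in every direction not parallel to $k$. Hence the conditions on the amplitudes proposed in [7] do not by themselves imply nonintegrability.

\smallskip\noindent
2) The shift $\lambda$ lies in the exceptional null set. This set can contain a line, since the example remains integrable when any multiple of $I_2$ is added.

\smallskip\noindent
3) None of (I), (II), (III) holds. For $d=2$, a definite form and a spectrum not contained in two orthogonal lines, this requires a nonregular edge with an imprimitive end. Such an edge subtends at least a right angle. We do not know whether the polar directions are always dense in its cone.

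\section{Conclusions}

For a perturbation with two independent harmonics, the density of the secular resonances follows from one inequality at a critical point of $H_0$. Nothing has to be assumed about higher-order coefficients or about the unknown integral. For a quadratic $H_0$ with constant amplitudes, the inequality is also necessary.

Under the stated conditions, density strengthens the conclusion of Kozlov and Treshchev in three ways. It applies on every open set of actions, it covers smooth integrals, and it excludes even a single additional integral in any number of degrees of freedom. The function $H_0$ need not be quadratic or convex, and the amplitudes may depend on the actions.

As in Poincar\'e's theorem, the results concern integrals that can be expanded in $\varepsilon$. They make no assertion about an individual value of $\varepsilon$.

\appendix
\section{Density of the selected resonances}

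\begin{lemma}\label{dense}
Let $\alpha,\alpha'$ be independent primitive vectors of a planar lattice $L$, with $\det(\alpha,\alpha')>0$, and let $Q\ge1$. Consider the primitive $\beta\in L$ for which $\det(\alpha,\beta)$ and $\det(\beta,\alpha')$ are greater than $Q$ and prime to $Q$. Their directions are dense in the cone spanned by $\alpha$ and $\alpha'$.
\end{lemma}

\begin{proof}
Let $q$ be a prime factor of $Q$. The vectors $\alpha,\alpha'$ are nonzero in the plane $L/qL$, which has $q+1\ge3$ lines through $0$. So some vector of this plane is independent of each of them. By the Chinese remainder theorem, there is a coset of $QL$ on which both determinants are prime to $Q$.

Take an open subcone whose boundary rays lie strictly inside the given cone. It contains points of this coset in infinitely many directions. Replacing such a point by the primitive vector in its direction keeps both determinants prime to $Q$. Finally, only finitely many lattice points of the subcone have one of the two determinants at most $Q$.
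\end{proof}

\section{Choice of the prime}

We use three standard facts from [12]. A valuation extends to any finite extension of its field. Every number field other than $\Q$ is ramified at some prime (Minkowski). Every element of the Galois group of a finite Galois extension of $\Q$ is the Frobenius element of infinitely many prime ideals (Chebotarev).

\begin{lemma}\label{prime}
Let $\mathcal F\subset\mathbb C$ be a finitely generated field and let $\xi,\xi'\in\mathcal F$. There is an integer $Q_0\ge1$ with the following property. Let $q\ge1$ be prime to $Q_0$, let $c$ be prime to $q$, and let $Z\subset\mathcal F\setminus\{0\}$ be finite. Then for infinitely many primes $p\equiv c\pmod q$ there is a valuation ring $\cO$ of $\mathcal F$, with $p$ in its maximal ideal, such that:
\begin{enumerate}[label=(\alph*)]
\item all elements of $Z$ are units;
\item if $\xi\notin\Q$, then $\xi+j$ is a unit for every $j\in\Z$, and likewise for $\xi'$.
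\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb K$ be the Galois closure of the number field generated by those of $\xi,\xi'$ that are algebraic. Let $Q_0$ be the absolute value of its discriminant. A group is not the union of two proper subgroups. So some $\sigma\in\operatorname{Gal}(\mathbb K/\Q)$ moves each of $\xi,\xi'$ that is algebraic and irrational.

The field $\mathbb K\cap\Q(e^{2\pi\ii/q})$ is unramified at every prime, so it equals $\Q$. The Galois group of the compositum is therefore $\operatorname{Gal}(\mathbb K/\Q)\times(\Z/q\Z)^*$. Chebotarev's theorem, applied to $(\sigma,c)$, gives infinitely many primes $p\equiv c\pmod q$ that lie under a prime $\mathfrak p$ of $\mathbb K$ with Frobenius element $\sigma$.

Let $z=(z_1,\dots,z_h)$ be a transcendence basis of $\mathcal F$. Extend the $\mathfrak p$-adic valuation to $\mathbb K(z)$ by giving each polynomial the least valuation of its coefficients. The residues of the $z_i$ are then algebraically independent over $\mathbb F_p$. Extend further to $\mathbb K\mathcal F$, and let $\cO$ be the resulting valuation ring of $\mathcal F$.

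Each nonzero $x\in\mathbb K\mathcal F$ satisfies a polynomial equation over $\Z[z]$ whose first and last coefficients are nonzero. For large $p$ these two coefficients are units, and then $x$ is a unit. This proves (a).

For (b), we show that the residue $\bar\xi$ of an irrational $\xi$ lies outside $\mathbb F_p$ when $p$ is large. If $\xi$ is algebraic, then $\xi^p-\xi\equiv\sigma\xi-\xi\pmod{\mathfrak p}$. The right side is a unit for large $p$, so $\bar\xi\notin\mathbb F_p$.

If $\xi$ is transcendental, take an irreducible polynomial $\sum_{n}z^nG_n(x)\in\Z[z,x]$ that vanishes at $x=\xi$, where $n$ is a multi-index. The $G_n$ have no common factor in $\Q[x]$, since otherwise $\xi$ would be algebraic. So the ideal they generate in $\Z[x]$ contains a nonzero integer. If $\bar\xi\in\mathbb F_p$, the independence of the residues of the $z_i$ gives $G_n(\bar\xi)=0$ for all $n$. Then $p$ divides that integer, which is impossible for large $p$.
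\end{proof}

\section*{References}

\begin{enumerate}[label={[\arabic*]}]
\item Arnold, V.~I. (1989). \textit{Mathematical Methods of Classical Mechanics}. 2nd ed. New York: Springer.

\item Poincar\'e, H. (1892). \textit{Les m\'ethodes nouvelles de la m\'ecanique c\'eleste}, Vol.~I. Paris: Gauthier-Villars.

\item Kozlov, V.~V. (1996). \textit{Symmetries, Topology and Resonances in Hamiltonian Mechanics}. Berlin: Springer.

\item Meletlidou, E. and Ichtiaroglou, S. (1994). ``A criterion for non-integrability based on Poincar\'e's theorem.'' \textit{Physica D}, 71(3), 261--268.

\item Motonaga, S. and Yagasaki, K. (2021). ``Obstructions to integrability of nearly integrable dynamical systems near regular level sets.'' arXiv:2109.05727.

\item Gidea, M. and Motonaga, S. (2026). ``Partial breakdown of integrability in nearly integrable systems.'' arXiv:2610.30354.

\item Zafeiriadis, N., Meletlidou, E., Efthymiopoulos, C. and Volos, C. (2026). ``Nonintegrability theorem on perturbed integrable Hamiltonian dynamical systems with two independent resonances.'' arXiv:2611.04962.

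\item Kozlov, V.~V. and Treshchev, D.~V. (1989). ``On the integrability of Hamiltonian systems with toral position space.'' \textit{Mathematics of the USSR-Sbornik}, 63(1), 121--139.

\item Combot, T. (2017). ``Rational integrability of trigonometric polynomial potentials on the flat torus.'' \textit{Regular and Chaotic Dynamics}, 22(4). arXiv:1702.01432.

\item Arnaud, M.-C., Massetti, J.~E. and Sorrentino, A. (2022). ``On the fragility of periodic tori for families of symplectic twist maps.'' arXiv:2202.00313.

\item Henheik, J. (2022). ``Deformational rigidity of integrable metrics on the torus.'' arXiv:2210.02961.

\item Neukirch, J. (1999). \textit{Algebraic Number Theory}. Berlin: Springer.
\end{enumerate}

\end{document}
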